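\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\psum}{\sideset{}{^*}\sum}

\begin{document}

\title[Solutions of $p+m^2+n^2=N$ in very narrow sectors]
{Equidistribution in Very Narrow Sectors for Solutions of $p+m^2+n^2=N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Heath-Brown's equidistribution theorem for $p+m^2+n^2=N$ from one sector to an arbitrary union of up to $N^{1-\ep}$ sectors. For almost all $N$ we obtain the optimal range, in which the number of sectors need only be of smaller order than the number of solutions.
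\end{abstract}

\maketitle

\section{Introduction}

The equation $p+m^2+n^2=N$, with $p$ prime, was solved by Hooley \cite{Ho} under the Generalized Riemann Hypothesis, and unconditionally by Linnik \cite{Li}. The number of solutions is asymptotic to
\[R=\frac{C(N)N}{\log N},\qquad
C(N)=\pi\prod_{p>2}\Bigl(1+\frac{\chi_4(p)}{p(p-1)}\Bigr)
\prod_{p\mid N}\frac{(p-1)(p-\chi_4(p))}{p^2-p+\chi_4(p)},\]
with $\chi_4$ the non-principal character modulo 4. One has $C(N)\asymp\prod_{p\mid N}(1-\chi_4(p)/p)$, so that $C(N)$ lies between constant multiples of $(\log\log N)^{\pm1/2}$.

Put $\alpha=m+in$. For $0\le a<b\le1$ and $E\subseteq\RR/2\pi\ZZ$ let
\[R(a,b;E)=\#\{(p,\alpha):\ p+|\alpha|^2=N,\ aN<p\le bN,\ \arg\alpha\in E\}.\]
The angular distribution of the solutions was studied by Bredikhin and Linnik \cite{BL}. More recently Heath-Brown \cite[Theorem 1.1]{HB} proved that there is a $\delta>0$ for which
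\begin{equation}\label{HB}
R(a,b;E)=\frac{(b-a)|E|}{2\pi}R+O\bigl(N(\log N)^{-1-\delta}\bigr)
\end{equation}
whenever $E$ is an arc. Assing, Blomer and Li \cite{ABL} saved an arbitrary power of $\log N$ in the total count. They also saved a power of $N$ in sums of Hecke eigenvalues over the numbers $N-p$, with polynomial dependence on the conductor. Bounds of this type lead to a better error term for a single arc, and to sectors of width $N^{-c}$ for a small unspecified $c>0$. We know of no earlier result for narrower sectors, even on average.

Since there are about $R$ solutions, one may hope for equidistribution at every scale larger than $1/R$. Our aim is to prove this, subject to a mild condition on the prime factors of $N$. We call a prime \emph{split} if it is $1$ modulo 4, and for $N\ge16$ we put
\[\kappa=\kappa(N)=\min\Bigl\{\prod_{p\mid N,\ p\text{ split}}(1+1/p)^4,\ \log\log N\Bigr\}.\]
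Thus $\kappa\ge1$, and $\kappa(N)$ is bounded on average.

\begin{theorem}\label{th1}
For a suitable absolute constant $\delta>0$ the following holds. Let $N\ge16$, let $0\le a<b\le1$, and let $E$ be any union of at most $T$ arcs, where $1\le T\le R/2$. Then
\[R(a,b;E)=\frac{(b-a)|E|}{2\pi}R+O\Bigl(R\Bigl(\frac{\kappa(N)}{\log(R/T)}\Bigr)^{\delta}\Bigr),\]
with an absolute implied constant.
\end{theorem}

In particular (\ref{HB}) holds for every $N$ and every union of at most $N^{1-\ep}$ arcs, with an implied constant depending on $\ep$. When $\kappa(N)$ is bounded the error term is $o(R)$ as soon as $T=o(R)$. \emph{This range is optimal}, since one may take $E$ to consist of arbitrarily short arcs about the arguments of $T$ solutions.

Now cut the circle into $T$ equal arcs. Applying the theorem to the union of those with too many solutions, and to the union of those with too few, we obtain the following.

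\begin{corollary}\label{cor}
Divide the plane into $T=T(N)$ equal sectors and put $\psi=R/T$. If $(\log\psi)/\kappa(N)\to\infty$, then all but $o(T)$ of the sectors contain $(1+o(1))\psi$ solutions. This conclusion therefore holds
\begin{enumerate}
\item[(i)] whenever $\psi\to\infty$, if $\kappa(N)$ stays bounded;
\item[(ii)] for any given function $\psi(N)\to\infty$, if $N$ avoids a set of density zero;
\item[(iii)] for all $N$, if $(\log\psi)/\log\log N\to\infty$.
\end{enumerate}
\end{corollary}

Exceptional sectors cannot be avoided at these scales, because there are no solutions with $0<\arg\alpha<N^{-1/2}$. On the other hand we expect that $\kappa(N)$ can be removed, and this we have not been able to do. Our method uses small split primes dividing $N-p$, and a prime factor of $N$ cannot serve. For the worst $N$ we therefore miss the optimal range by a factor $(\log N)^{\omega}$, where $\omega\to\infty$ arbitrarily slowly.

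Heath-Brown derives (\ref{HB}) from a bound for individual Weyl sums with frequencies $h\le\log N$. We require a bound for the sum of their squares, over a range almost as long as $R$. Call a Gaussian integer \emph{primitive} if its real and imaginary parts are coprime, and let $\sum^*$ denote summation over primitive elements.

\begin{theorem}\label{th2}
For a suitable absolute constant $\delta_0\in(0,1)$ the following holds. Let $N\ge16$ and $1\le H\le R/2$, and let $t\le\log N$ be a positive integer. Suppose that $|c(k)|\le1$, and that $c(k)=0$ unless $N-t^2k$ is prime. Then
\[\sum_{0<|h|\le H}\Bigl|\psum_{\alpha}c(|\alpha|^2)\Bigl(\frac{\alpha}{|\alpha|}\Bigr)^h\Bigr|^2
\ll R^2\Bigl(\frac{\kappa(N)}{\log(R/H)}\Bigr)^{\delta_0}.\]
\end{theorem}

The coefficients are arbitrary, and so our equidistribution result applies to any subset of the primes; see (\ref{weights}). The exponents that we obtain are very small, and we have not tried to optimize them.

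Our starting point is Heath-Brown's observation that there is cancellation among the $\alpha$ of a given norm. We exploit it for one range of prime factors at a time. The frequencies $h$ for which one range fails are passed on to a range of larger primes. This scheme is due to Matom\"aki and Radziwi\l\l\ \cite{MR}, and it was adapted to Gaussian almost primes in narrow sectors by J\"arviniemi and Ter\"av\"ainen \cite{JT}.

Our sums, unlike theirs, do not factorize, and each prime factor saves only a constant. The usual step of multiplying by a power of a short polynomial would then lose more than we gain. We replace it by a restriction estimate, Lemma \ref{restr}, which loses only a bounded factor. This is in the spirit of the estimates of Bourgain \cite{Bou} and Green \cite{Gr}. It rests on a mean value theorem for sieve weights, Lemma \ref{mvt}, which we prove by working on the space of lattices, as Marklof and Str\"ombergsson \cite{MS} did for directions of lattice points.

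\section{Proof of Theorem \ref{th2}}\label{s2}

From now on we assume, as we may, that $N$ is large. We write $\TT=\RR/\ZZ$, $e(x)=e^{2\pi ix}$ and $\theta(\alpha)=\arg(\alpha)/2\pi$, and $\|x\|$ is the distance from $x$ to $\ZZ$. For each split prime $p$ we fix $\varpi_p\in\ZZ[i]$ of norm $p$, and put $\phi_p=2\theta(\varpi_p)$. We set
\[M=10^{18},\qquad \rho=\frac1{16M},\qquad Y=\exp\{(\log N)^{0.98}\},\]
and we let $\eta\in(0,1/10)$ be the absolute constant of Lemma \ref{mvt}.

For a set of primes $\cQ$ put $\cL(\cQ)=\sum_{p\in\cQ}1/p$. Let $\cA(m,\cQ)$ be the set of primitive $\gamma$ such that $m|\gamma|^2>N^{1-\eta/2}$, such that $N-m|\gamma|^2$ is a prime exceeding $\sqrt N$, and such that no prime in $\cQ$ divides $|\gamma|^2$. Given $U$ and a set $\cS$ of $\ell\ge0$ split primes, define
\[\cB(\cS)=\{h\in\ZZ:\ |h|\le U,\ \|h\phi_p\|\le\rho\text{ for at least $3\ell/4$ primes }p\in\cS\}.\]
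Our main tool is the following estimate, to be proved in \S\ref{s4}.

\begin{lemma}\label{restr}
Let $m\le Y$, let $\cQ$ be a set of split primes $p\le Y$ not dividing $N$, and let $n\ge Re^{-2\cL(\cQ)}/\varphi(m)$. Then $\#\cA(m,\cQ)\ll n$.

Suppose further that $N^{1-\eta}\le U\le N$, and that $\cS$ is a set of $\ell\ge0$ split primes, each exceeding $\max(\ell,2M)$, with product at most $Y$. Put $\sigma=e^{-\ell}U/n+N^{-\eta/2}$. If $|a_\gamma|\le1$, and $a_\gamma$ is supported on $\cA(m,\cQ)$, then
\[\sum_{h\in\cB(\cS)}\Bigl|\sum_\gamma a_\gamma e(h\theta(\gamma))\Bigr|^2
\ll n\sum_\gamma|a_\gamma|+n^2(\sigma^{1/4}+\sigma).\]
\end{lemma}

Let $S(h)$ be the inner sum in Theorem \ref{th2}. It vanishes unless $4\mid h$. Only $O(N^{1-\eta/2})$ of its terms lie outside $\cA(t^2,\emptyset)$. Their arguments are $\gg1/N$ apart, so the large sieve shows that they contribute $O(N^{2-\eta/2})$ to the sum of squares. This is acceptable, and since membership of $\cA(t^2,\emptyset)$ depends only on the norm of a primitive $\alpha$, we may assume that there are no such terms. Lemma \ref{restr}, with $\cS=\cQ=\emptyset$ and $U=n=R$, then gives the bound $O(R^2)$. Hence we may also assume that
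\[\Delta=\min\{\kappa^{-1}\log(R/H),\ (\log N)^{1/200}\}\]
exceeds a large absolute constant. Put $U=Re^{-\kappa\Delta}$, so that $U\ge H$ and $\kappa\Delta\le(\log N)^{0.01}$. We will show that
\begin{equation}\label{goal}
\sum_{0<|h|\le U}|S(h)|^2\ll R^2\Delta^{-\rho^2/20}.
\end{equation}
This gives the theorem with $\delta_0=\rho^2/4000$.

We first choose the ranges of primes. Let $\log Q_1=\kappa\Delta^{1/2}$, and put $Q_{j+1}=Q_j^2$ until we first reach an index with $\log Q_j\ge(\log N)^{0.01}$. Call this index $J-1$, and set $\log Q_J=(\log N)^{0.95}$. Define
\[\Delta_j=\kappa^{-1}\log Q_j,\qquad \log B_j=\Delta_j^{1/100}\log Q_j,\]
and note that $\log B_j\le(\log N)^{0.96}$ and $B_1^3\le R/U$. Let $\cQ_j$ be the set of split primes $p\nmid N$ with $(\log Q_j)^{200}<p\le Q_j$, and put $\cL_j=\cL(\cQ_j)$. We claim that
\begin{equation}\label{L}
\tfrac14\log\Delta_j-O(1)\le\cL_j\le\tfrac12\log\log Q_j+O(1).
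\end{equation}
The upper bound is Mertens' estimate. If $\kappa=\log\log N$ we obtain the lower bound from the primes $p>(\log N)^{200}$ alone, since those that divide $N$ contribute $O(1)$. Otherwise the split primes dividing $N$ contribute at most $\frac14\log\kappa+O(1)$, so that
\[\cL_j\ge\tfrac12\log\log Q_j-\tfrac12\log\log\log Q_j-\tfrac14\log\kappa-O(1),\]
which is again sufficient.

We now sort the frequencies. Let $\cT_0$ be the set of multiples of 4 with $0<|h|\le U$, and for $1\le j\le J$ put
\[D_j(h)=\frac1{\cL_j}\sum_{p\in\cQ_j}\frac{\|h\phi_p\|^2}{p},\qquad
\cT_j=\{h\in\cT_0:\ D_j(h)\le\rho^2/20\}.\]
To see that $\cT_J$ is empty we use a consequence of Coleman's zero-free region \cite{Co}, in the form given in \cite[\S3.1]{JT}.

\begin{lemma}\label{col}
If $2\le x<x'\le2x$ and $k\in\ZZ$ satisfies $0<|k|\le\exp\{(\log x)^{10/9}\}$, then
\[\sum_{x<|\varpi|^2\le x'}\frac{(\varpi/|\varpi|)^{4k}}{|\varpi|^2}\ll\exp\{-(\log x)^{1/10}\},\]
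where $\varpi$ runs over Gaussian primes up to units.
\end{lemma}

Take $k=h/2$ with $h\in\cT_0$. We find that $\sum\cos(2\pi h\phi_p)/p\ll1$, the sum being over split primes with $\exp\{(\log N)^{0.9}\}<p\le Q_J$. The divisors of $N$ in this range contribute $O(1)$. Therefore
\[\pi^2\cL_JD_J(h)\ge\sum_{p\in\cQ_J}\frac{\sin^2(\pi h\phi_p)}{p}\ge\frac1{80}\log\log N-O(1),\]
and (\ref{L}) shows that $h\notin\cT_J$. Thus every $h\in\cT_0$ lies in $\cT_{j-1}\setminus\cT_j$ for some $j\le J$. Since $\Delta_1=\Delta^{1/2}$ and $\Delta_{j+1}\ge2\Delta_j$, the bound (\ref{goal}) will follow from
\begin{equation}\label{stage}
\sum_{h\in\cT_{j-1}\setminus\cT_j}|S(h)|^2\ll R^2\Delta_j^{-\rho^2/10}\qquad(1\le j\le J).
\end{equation}

Fix $j$. We next show that if $m,\cQ,n,a_\gamma$ are as in Lemma \ref{restr}, and $n\ge R/B_j^2$, then
\begin{equation}\label{Tj}
\sum_{h\in\cT_{j-1}}\Bigl|\sum_\gamma a_\gamma e(h\theta(\gamma))\Bigr|^2
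\ll n\sum_\gamma|a_\gamma|+n^2B_j^{-1/4}.
\end{equation}
For $j=1$ this is the lemma with $\cS=\emptyset$, since $U/n\le B_1^{-1}$. For $j\ge2$ put $\ell=\lceil3\log B_j\rceil$. Our choices give
\[\ell\le(\log Q_{j-1})^{97}\qquad\text{and}\qquad Q_{j-1}^{\ell}\le Y.\]
Choose $\ell$ primes independently from $\cQ_{j-1}$, taking $p$ with probability $1/(p\cL_{j-1})$, and let $\cS$ be the resulting set. Each of these probabilities is at most $(\log Q_{j-1})^{-200}$, so the chance of a repetition is at most $1/10$.

If $h\in\cT_{j-1}$, each chosen prime has $\|h\phi_p\|>\rho$ with probability at most $1/20$. The chance that this happens more than $\ell/4$ times is thus at most $1/5$. So with probability at least $1/2$ we have both $\#\cS=\ell$ and $h\in\cB(\cS)$. Whenever $\#\cS=\ell$, Lemma \ref{restr} applies with $\sigma\ll B_j^{-1}$. On averaging over $\cS$ we obtain (\ref{Tj}).

We can now prove (\ref{stage}). Each primitive $\alpha$ is uniquely a product $\beta\gamma$, in which $\gamma$ is primitive with norm free of primes in $\cQ_j$, and $\beta$ is a product of factors $\varpi_p^r$ or $\overline{\varpi}_p^{\,r}$ for distinct $p\in\cQ_j$. Conversely all such products are primitive. Write $b=b(\alpha)=|\beta|^2$. There are $2^{\omega(b)}$ choices of $\beta$ for each $b$, and $c(|\alpha|^2)$ is the same for all of them. Hence
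\[S(h)=\sum_{b\le B_j}g_h(b)S_b(h)+S^\sharp(h),\]
where $b$ is composed of primes in $\cQ_j$, the sum $S^\sharp(h)$ consists of the terms with $b(\alpha)>B_j$, and
\[g_h(b)=\prod_{p^r\|b}2\cos(\pi hr\phi_p),\qquad
S_b(h)=\sum_{\gamma\in\cA(t^2b,\cQ_j)}c(b|\gamma|^2)e(h\theta(\gamma)).\]

Put $n_b=Re^{-2\cL_j}/\varphi(b)$. Then $n_b\ge R/B_j^2$ by (\ref{L}), and (\ref{Tj}) gives
\[\sum_{h\in\cT_{j-1}}|S_b(h)|^2\ll n_b^2.\]
By Cauchy's inequality
\[\Bigl|\sum_{b\le B_j}g_h(b)S_b(h)\Bigr|^2\le
\Bigl(\sum_b\frac{g_h(b)^2n_b}{2^{\omega(b)}}\Bigr)
\Bigl(\sum_{b\le B_j}\frac{2^{\omega(b)}|S_b(h)|^2}{n_b}\Bigr).\]
When summed over $h\in\cT_{j-1}$ the second factor is $\ll\sum_b2^{\omega(b)}n_b\ll R$. Since $\sin^2(\pi x)\ge4\|x\|^2$, the first factor is
\[\ll Re^{-2\cL_j}\prod_{p\in\cQ_j}\Bigl(1+\frac{2\cos^2(\pi h\phi_p)}{p}+O(p^{-2})\Bigr)
\ll R\exp\{-8\cL_jD_j(h)\}.\]
For $h\notin\cT_j$ this is $O(R\Delta_j^{-\rho^2/10})$, by (\ref{L}). So the terms with $b\le B_j$ are satisfactory for (\ref{stage}).

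To deal with $S^\sharp(h)$ we count the $\alpha\in\cA(t^2,\emptyset)$ with $p^r\mid b(\alpha)$. There are at most $2\#\cA(t^2p^r,\emptyset)$ of them. This is $O(R/p^r)$ for $p^r\le\exp\{(\log N)^{0.97}\}$, by Lemma \ref{restr}, and it is always $O(N/p^r)$. It follows that
\[\sum_{\alpha\in\cA(t^2,\emptyset)}\log b(\alpha)\ll R\log Q_j,\]
whence $S^\sharp(h)$ has $O(R\Delta_j^{-1/100})$ terms. Applying (\ref{Tj}) with $m=t^2$, $\cQ=\emptyset$ and $n=R$, we get
\[\sum_{h\in\cT_{j-1}}|S^\sharp(h)|^2\ll R^2\Delta_j^{-1/100}.\]
This establishes (\ref{stage}), and with it Theorem \ref{th2}.

\section{Proof of Theorem \ref{th1}}

We rescale $E$ to be a subset of $\TT$, and we now write $\Delta=\kappa^{-1}\log(R/T)$. We will prove that
\begin{equation}\label{weights}
\sum_{\substack{p+|\alpha|^2=N\\ \alpha\ne0}}c_p\bigl(1_E(\theta(\alpha))-|E|\bigr)\ll R\Delta^{-\delta_0/4}
\end{equation}
for arbitrary weights $0\le c_p\le1$. Theorem \ref{th1} follows on taking $c_p$ to be the indicator function of $(aN,bN]$, and using (\ref{HB}) for the full circle. Since the total number of solutions is $O(R)$, we may assume that $\Delta$ is large.

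For each $t\ge1$ let $\mu_t$ be the measure on $\TT$ which places mass $c_p$ at $\theta(\alpha)$ whenever $\alpha$ is primitive and $p+t^2|\alpha|^2=N$. Then the left side of (\ref{weights}) is $\sum_t\{\mu_t(E)-|E|\mu_t(\TT)\}$. Lemma \ref{restr} gives
\[\mu_t(\TT)\ll R/\varphi(t^2)+N^{1-\eta/2}\qquad(t\le(\log N)^2),\]
and trivially $\mu_t(\TT)\ll N/t^2$ for all $t$. The terms with $t>\Delta^{\delta_0/4}$ therefore contribute $O(R\Delta^{-\delta_0/4})$.

Suppose that $t\le\Delta^{\delta_0/4}$. Let $H=\lfloor\sqrt{RT}\rfloor$, and let $F$ be the convolution of $\mu_t$ with the Fej\'er kernel of order $H$. By Theorem \ref{th2} and Parseval's identity,
\[\|F-\mu_t(\TT)\|_2\ll R\Delta^{-\delta_0/2}.\]
Let $E^+$ be the set of points within $\Delta/H$ of $E$. Since $H/T\gg e^{\Delta/2}$ we have $|E^+|\le|E|+O(1/\Delta)$. The kernel is non-negative, and has mass $O(1/\Delta)$ outside $[-\Delta/H,\Delta/H]$. Hence
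\[\mu_t(E)\le\int_{E^+}F+O(R/\Delta)\le|E|\mu_t(\TT)+O(R\Delta^{-\delta_0/2}).\]
The same argument for the complement of $E$ gives the matching lower bound. Summing over $t\le\Delta^{\delta_0/4}$ we obtain (\ref{weights}).

\section{Proof of Lemma \ref{restr}}\label{s4}

We begin with a general result in harmonic analysis. For a measure $\mu$ on $\TT$ write $\hat\mu(h)=\int e(h\theta)\,d\mu(\theta)$. Alongside $\cB(\cS)$ we consider the set
\[\cB'=\{h\in\ZZ:\ 0<|h|\le4U,\ \|h\phi_p\|\le4\rho\text{ for at least $\ell/2$ primes }p\in\cS\}.\]

\begin{lemma}\label{abstract}
Let $\mu$ be a positive measure on $\TT$ of mass at most $1$, and suppose that $\sum_{h\in\cB'}|\hat\mu(h)|^2\le\ep^2$. Then every complex measure $\xi$ with $|\xi|\le\mu$ satisfies
\[\sum_{h\in\cB(\cS)}|\hat\xi(h)|^2\ll|\xi|(\TT)+49^{\ell}(\ep^{1/2}+\ep^2).\]
\end{lemma}

\begin{proof}
Put $\tau_r(x)=\max(0,1-x/r)$. The functions $h\mapsto\tau_r(|h|)$ and, for $r\le1/2$, $h\mapsto\tau_r(\|h\phi_p\|)$ are Fourier transforms of probability measures on $\TT$. The function $2\tau_{2r}-\tau_r$ takes values in $[0,1]$ on $[0,\infty)$, equals 1 on $[0,r]$, and vanishes on $[2r,\infty)$. Set
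\[u_0(h)=2\tau_{2U}(|h|)-\tau_U(|h|),\qquad u_p(h)=2\tau_{2\rho}(\|h\phi_p\|)-\tau_\rho(\|h\phi_p\|),\]
and define a real even trigonometric polynomial $K$ by
\[\hat K=u_0\sum_{\substack{\cS'\subseteq\cS\\ \#\cS'\ge3\ell/4}}\ \prod_{p\in\cS'}u_p\prod_{p\in\cS\setminus\cS'}(1-u_p).\]
Then $0\le\hat K\le1$, and $\hat K=1$ on $\cB(\cS)$.

Define $K^+$ in the same way, with each minus sign in $u_0$, $u_p$ and $1-u_p$ changed to a plus sign. On multiplying out we see that $|K|\le K^+$ pointwise, and that $\int K^+\le\Lambda$, where $\Lambda=3\cdot7^\ell$. Both $\hat K$ and $\widehat{K^+}$ are supported on those $|h|<2U$ for which $\|h\phi_p\|<2\rho$ holds for at least $3\ell/4$ primes. This set and its difference set are contained in $\cB'\cup\{0\}$.

Let $W=\xi*K$, so that the sum to be estimated is at most $\|W\|_2^2$. We have $|W|\le\mu*K^+\le\Lambda+|Z|$, where $Z$ is the non-constant part of $\mu*K^+$. By hypothesis $\|Z\|_2\le\Lambda\ep$. Let $W_0=W$ where $|W|\le2\Lambda$, and $W_0=0$ elsewhere. At the latter points $|W|\le2|Z|$, so
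\[\|W\|_2^2\le\|W_0\|_2^2+4\Lambda^2\ep^2.\]
Now put $W_1=W_0*K$. Then $|W_1|\le2\Lambda^2$ and $\|W_1\|_2\le\|W_0\|_2$, and the spectrum of $|W_1|^2$ lies in $\cB'\cup\{0\}$. Hence
\[\int|W_1|^2d\mu\le\|W_1\|_2^2+\ep\,\bigl\||W_1|^2\bigr\|_2\le\|W_0\|_2^2+4\Lambda^4\ep.\]
However $\|W_0\|_2^2=\int W\overline{W_0}=\int\overline{W_1}\,d\xi$, so Cauchy's inequality gives
\[\|W_0\|_2^4\le|\xi|(\TT)\bigl(\|W_0\|_2^2+4\Lambda^4\ep\bigr).\]
Thus $\|W_0\|_2^2\le|\xi|(\TT)+2\Lambda^2\ep^{1/2}$, and the lemma follows.
\end{proof}

We will take $\mu$ to be a sieve majorant, and we verify the hypothesis using the next result, which is proved in \S\ref{s5}. Fix a smooth function $w\ge0$, supported in $[1/2,4]$ and equal to 1 on $[1,2]$.

\begin{lemma}\label{mvt}
There is an absolute constant $\eta\in(0,1/10)$ with the following property. Suppose that
\[f(v)=\sum_{i\le I}g_i(v)w(|v|^2/X_i)\qquad(v\in\ZZ[i]),\]
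where $I\le N^\eta$, where $|g_i|\le1$, and where $g_i$ is periodic modulo a positive integer $q_i\le N^\eta$. If $U$ and all the $X_i$ lie in $[N^{1-\eta},N^{1+\eta}]$, then
\[\sum_{0<|h|\le U}\Bigl|\psum_vf(v)e(h\theta(v))\Bigr|^2\ll U\psum_v|f(v)|^2+N^{2-\eta}.\]
\end{lemma}

The point is that the large sieve would give a factor $U+\max X_i$ in place of $U$.

For a function $g$ of period $q$, let $\EE(g)$ be its mean over the residue classes modulo $q$ that contain primitive elements. Suppose that $|g|\le1$, and that $\omega(s)$ is a function $w(s/X)$ with $1\le X\le N^{1+\eta}$, or a product of two such functions. Then M\"obius inversion and an elementary lattice point count give
\begin{equation}\label{count}
\psum_vg(v)\omega(|v|^2)=\frac6\pi\,\EE(g)\int_0^\infty\omega(s)\,ds+O(q^2N^{1/2+\eta}).
\end{equation}

We now construct the majorant. We may assume that $(m,N)=1$, since $\cA(m,\cQ)$ is otherwise empty. Put $z=N^{\eta/40}$. For each odd prime $p\le z$ with $p\notin\cS$, let $\Omega_p$ be the set of non-zero classes $\gamma$ modulo $p$ such that $m|\gamma|^2\equiv N$, or such that $p\in\cQ$ and $|\gamma|^2\equiv0$. No element of $\cA(m,\cQ)$ lies in any of these classes.

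Modulo $p$, the congruence $|\gamma|^2\equiv k$ has $p-\chi_4(p)$ solutions if $k\not\equiv0$, and $(1+\chi_4(p))(p-1)$ non-zero solutions if $k\equiv0$. So the density $d(p)=\#\Omega_p/(p^2-1)$ is at most $1/2$, and
\[d(p)=\frac{1_{p\nmid m}+\chi_4(p)1_{p\mid N}+2\cdot1_{p\in\cQ}}{p}+O(p^{-2}).\]
Since $\sum_{p\in\cS}1/p\le1$, the product $V=\prod(1-d(p))$ satisfies
\begin{equation}\label{V}
\frac NmV\ll\frac Nm\cdot\frac{C(N)}{\log N}\cdot\frac m{\varphi(m)}\,e^{-2\cL(\cQ)}\le n.
\end{equation}

We use the Brun--Hooley sieve \cite{FH}. For $i\ge1$ let $k_i(\gamma)$ be the number of our primes $p$ in the range $z^{2^{-i}}<p\le z^{2^{1-i}}$ for which $\gamma\in\Omega_p$, and put
\[\lambda_i=\sum_{r\le2i}(-1)^r\binom{k_i}{r},\qquad\lambda=\prod_i\lambda_i.\]
Then $\lambda_i=1$ if $k_i=0$, and $\lambda_i=\binom{k_i-1}{2i}$ otherwise. It follows that
\[0\le\lambda_i\le\lambda_i^2\le1_{k_i=0}+4^{-i}8^{k_i}.\]
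The sum of $d(p)$ over each range is $O(1)$, so $\EE(8^{k_i})\ll1\ll\EE(1_{k_i=0})$. By the Chinese Remainder Theorem we deduce that $\EE(\lambda)\le\EE(\lambda^2)\ll V$. Moreover $\lambda$ is a signed sum of at most $z^8$ indicator functions, each of period at most $z^8$.

Now define
\[\nu(\gamma)=\lambda(\gamma)\sum_{2\le2^k\le2N^{\eta/2}}w(2^km|\gamma|^2/N).\]
Then $\nu\ge0$, and $\nu\ge1$ on $\cA(m,\cQ)$. For $\cI\subseteq\cS$ let $\nu_{\cI}$ be the restriction of $\nu$ to those $\gamma$ for which $\cI$ is exactly the set of primes in $\cS$ dividing $|\gamma|^2$. This condition is independent of $\lambda$, and has density at most $\prod_{p\in\cI}(2/p)$. Since $n\ge N^{1-o(1)}$, and the primes in $\cS$ exceed $2M$ and have product $N^{o(1)}$, we see from (\ref{count}) and (\ref{V}) that
\begin{equation}\label{nu}
\psum_\gamma\nu(\gamma)\ll n,\qquad
\psum_\gamma\nu_{\cI}(\gamma)^2\ll n\prod_{p\in\cI}\frac2p\le nM^{-\#\cI}.
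\end{equation}
Taking $\cS=\emptyset$ we obtain the first assertion of Lemma \ref{restr}.

Write $G(h)=\sum^*\nu(\gamma)e(h\theta(\gamma))$, and define $G_{\cI}(h)$ similarly using $\nu_{\cI}$. Fix $\cI$, and a set $\cS'\subseteq\cS$ with at least $\ell/2$ elements. Put $\cS''=\cS'\setminus\cI$ and $s=\#\cS''$. Let $\beta$ run over the $M^s$ products $\prod_{p\in\cS''}\varpi_p^{2r_p}$ with $0\le r_p<M$. When $\|x\|\le4\rho=1/(4M)$ we have $|\sum_{0\le r<M}e(rx)|^2\ge M^2/2$. So if $\|h\phi_p\|\le4\rho$ for all $p\in\cS'$, then
\[|G_{\cI}(h)|^2\le2^\ell M^{-2s}\Bigl|\sum_\beta\psum_\gamma\nu_{\cI}(\gamma)e(h\theta(\beta\gamma))\Bigr|^2.\]

Here $|\gamma|^2$ is coprime to the primes in $\cS''$. The products $\beta\gamma$ are therefore primitive and distinct. The double sum is thus $\sum^*f(v)e(h\theta(v))$, with
\[f(v)=\sum_{\beta\mid v}\nu_{\cI}(v/\beta),\qquad
\psum_v|f(v)|^2=M^s\psum_\gamma\nu_{\cI}(\gamma)^2.\]
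Since $|\beta|^2\le Y^{2M}=N^{o(1)}$ and $M^s=N^{o(1)}$, the function $f$ is of the form required in Lemma \ref{mvt}. We have $s+\#\cI\ge\ell/2$. So that lemma and (\ref{nu}) show that the sum of $|G_{\cI}(h)|^2$ over these $h$, with $0<|h|\le4U$, is
\[\ll2^\ell\bigl(UnM^{-\ell/2}+N^{2-\eta}\bigr).\]
There are at most $4^\ell$ pairs $\cI,\cS'$, and $|G|^2\le2^\ell\sum_{\cI}|G_{\cI}|^2$. Hence
\[\sum_{h\in\cB'}|G(h)|^2\ll16^\ell\bigl(UnM^{-\ell/2}+N^{2-\eta}\bigr).\]

Finally we apply Lemma \ref{abstract} to the measures which place masses $\nu(\gamma)/(An)$ and $a_\gamma/(An)$ at the points $\theta(\gamma)$, for primitive $\gamma$, where $A$ is a large absolute constant. Since $16\cdot7^8M^{-1/2}<e^{-1}$ and $\ell\le\log Y$, we may take $\ep$ to satisfy
\[7^{8\ell}\ep^2\ll e^{-\ell}U/n+N^{-\eta/2}=\sigma.\]
Then $49^\ell(\ep^{1/2}+\ep^2)\ll\sigma^{1/4}+\sigma$, and Lemma \ref{restr} follows.

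\section{Proof of Lemma \ref{mvt}}\label{s5}

We identify $\ZZ[i]$ with the row vectors in $\ZZ^2$. Let $\mathcal{X}_q=\Gamma(q)\backslash\mathrm{SL}_2(\RR)$, with its invariant probability measure. We need two standard facts about these spaces.

The first is a variance bound. Let $F(\mathbf{x},v)$ be smooth and compactly supported for $\mathbf{x}\in\RR^2\setminus\{0\}$, and periodic in $v\in\ZZ^2$ with period $q\ge3$. Define a function on $\mathcal{X}_q$ by $\Theta_F(g)=\sum^*_vF(vg,v)$. Then
\begin{equation}\label{eis}
\int_{\mathcal{X}_q}\Bigl|\Theta_F-\int_{\mathcal{X}_q}\Theta_F\Bigr|^2\le\frac4{\zeta(2)}\,
\EE\Bigl(\int_{\RR^2}|F(\mathbf{x},\cdot)|^2d\mathbf{x}\Bigr).
\end{equation}
Indeed, we may replace $F$ by its even part under $(\mathbf{x},v)\mapsto(-\mathbf{x},-v)$. The primitive vectors in each class modulo $q$ form one $\Gamma(q)$-orbit, so $\Theta_F$ is a sum of incomplete Eisenstein series. The inner product formula for such series (see \cite{Bor} or \cite[\S4]{GJ}) reads
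\[\int_{\mathcal{X}_q}|\Theta_F|^2=\Bigl|\int_{\mathcal{X}_q}\Theta_F\Bigr|^2
+\frac2{\zeta(2)}\bigl(\langle F,F\rangle+\langle\mathcal{M}F,F\rangle\bigr),\]
where the inner product is the one on the right of (\ref{eis}). The first term is the residue at $s=1$, which for a congruence group is the only pole with $\Re s\ge1/2$. The operator $\mathcal{M}$ acts on Mellin transforms through the scattering operator on $\Re s=1/2$, and is therefore unitary. This gives (\ref{eis}). For $q=1$ the argument appears in Kelmer and Yu \cite{KY}, and related moment formulae with congruence conditions are given by Han and Lee \cite{HL}.

The second fact is uniform mixing. Put $a=\mathrm{diag}(U^{-1/2},U^{1/2})$. By Selberg's bound $\lambda_1\ge3/16$ \cite{Se} and the resulting decay of matrix coefficients (see \cite[\S9.1]{Ve}), there is an absolute $c>0$ such that
\begin{equation}\label{mix}
\int_{\mathcal{X}_q}\Psi_1(ga)\Psi_2(g)\,dg=\int_{\mathcal{X}_q}\Psi_1\int_{\mathcal{X}_q}\Psi_2
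+O\bigl(U^{-c}\|\Psi_1\|_*\|\Psi_2\|_*\bigr),
\end{equation}
uniformly in $q$. Here $\|\Psi\|_*$ is the largest supremum of $\Psi$ and its Lie derivatives of order at most 2.

Let $k_\vartheta\in\mathrm{SO}_2(\RR)$ act on row vectors as rotation through $-\vartheta$. The usual thickening argument converts (\ref{mix}) into
\begin{equation}\label{circle}
\frac1{2\pi}\int_0^{2\pi}\Psi(k_\vartheta a)\,d\vartheta=\int_{\mathcal{X}_q}\Psi+O\bigl(q^3U^{-c/5}\|\Psi\|_*\bigr).
\end{equation}
To see this, write elements of $\mathrm{SL}_2(\RR)$ as $k_\vartheta b$, with $b$ lower triangular with positive diagonal. Take a smooth non-negative function of $b$ alone, supported within $\ep$ of the identity. Let $\Psi_2$ be its sum over $\Gamma(q)$-translates, normalized to have mean 1, so that $\|\Psi_2\|_*\ll q^3\ep^{-4}$. Since $a^{-1}ba$ is also within $O(\ep)$ of the identity, we have $\Psi(k_\vartheta ba)=\Psi(k_\vartheta a)+O(\ep\|\Psi\|_*)$. We then obtain (\ref{circle}) from (\ref{mix}) with $\Psi_1=\Psi$ and $\ep=U^{-c/5}$.

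To prove the lemma, fix a smooth even function $\Phi\ge0$, supported in $[-1,1]$ and not identically zero. Put $F=\sum_iF_i$, where
\[F_i((x,y),v)=1_{x>0}\,\Phi(y/x)\,w\Bigl(\frac{Ux^2+y^2/U}{X_i}\Bigr)g_i(v).\]
Then
\[\Theta_F(k_\vartheta a)=\psum_vf(v)\,\Phi\bigl(U\tan(\arg v-\vartheta)\bigr),\]
the sum being restricted to $\cos(\arg v-\vartheta)>0$. For $|h|\le U$ we have
\[\int_{-\pi/2}^{\pi/2}\Phi(U\tan\phi)\cos(h\phi)\,d\phi\gg U^{-1}.\]
Let $q\ge3$ be a common multiple of the $q_i$, and let $\Theta_0$ be the mean of $\Theta_F$ on $\mathcal{X}_q$. Bessel's inequality now gives
\begin{equation}\label{bessel}
\sum_{0<|h|\le U}\Bigl|\psum_vf(v)e(h\theta(v))\Bigr|^2
\ll U^2\int_0^{2\pi}|\Theta_F(k_\vartheta a)-\Theta_0|^2d\vartheta.
\end{equation}

On the support of $F_i$ we have $|y|\le x\ll N^\eta$, and the Lie derivatives of $F_i$ of order at most 2 are $O(1)$. A unimodular lattice has $O(r^2)$ primitive vectors of length at most $r$, uniformly for $r\ge1$. Hence $\|\Theta_{F_i}\|_*\ll N^{2\eta}$.

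We expand the square in (\ref{bessel}) and apply (\ref{circle}) to each $\Theta_{F_i}$ and each $\Theta_{F_i}\overline{\Theta_{F_j}}$. These are functions on $\mathcal{X}_{q_i}$ and $\mathcal{X}_{q_iq_j}$, so the size of $q$ plays no part in the error terms. It follows that the right side of (\ref{bessel}) is
\[2\pi U^2\int_{\mathcal{X}_q}|\Theta_F-\Theta_0|^2+O(N^{2-c/5+O(\eta)}).\]
We bound the integral by (\ref{eis}), undo the area-preserving map $a$, and pass to polar coordinates. This shows that
\[\int_{\mathcal{X}_q}|\Theta_F-\Theta_0|^2\ll
\frac1U\,\EE\Bigl(\int_0^\infty\Bigl|\sum_ig_i(\cdot)w(s/X_i)\Bigr|^2ds\Bigr)
\ll\frac1U\Bigl(\psum_v|f(v)|^2+N^{1/2+O(\eta)}\Bigr),\]
the last step being (\ref{count}) applied to each pair $i,j$. The constants implied in $O(\eta)$ are absolute, and Lemma \ref{mvt} follows on taking $\eta$ small enough.

\end{document}
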